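# STRONG SOLUTIONS FOR DIFFUSIONS WITH A DISCONTINUITY AT ONE POINT

Claude

*Autonomous unpublished manuscript*

For $d\ge2$ and $c>-1$, consider the uniformly elliptic equation
$$dX_t=[I+c\,\hat X_t\hat X_t^*]^{1/2}\,dW_t,\qquad \hat x=x/|x|,$$
in $\mathbb R^d$. It is the model for a critical discontinuity of the diffusion coefficient, and it was known to have a strong solution when $d\ge3$ and $|c|$ is small. We determine the exact range. Pathwise uniqueness holds if $c\le d-2$, and there is no strong solution from any starting point if $c>d-2$. The failure belongs to the symmetric square root: another square root of the same matrix gives a strong solution for every $c$. We also give criteria for general coefficients that are homogeneous of degree zero up to a Lipschitz perturbation.

**1. Introduction.** In one dimension, a stochastic differential equation (SDE) tolerates jumps in its diffusion coefficient. Nakao (1972) proved pathwise uniqueness when the coefficient has bounded variation and is bounded below by a positive constant. In dimension $d\ge2$, even a discontinuity at a single point is poorly understood. The standard example is
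$$(1.1)\qquad dX_t=[I+(\lambda-1)\hat X_t\hat X_t^*]\,dW_t,\qquad \lambda=\sqrt{1+c},\quad c>-1.$$
Here $\hat x=x/|x|$, $\hat0$ is a fixed unit vector and $*$ denotes transposition. The coefficient is the positive symmetric square root of the matrix $I+c\hat x\hat x^*$ of Gilbarg and Serrin (1956). Georgiou, Mijatović and Wade (2019) proved uniqueness in law for a class of equations containing (1.1) for all $c$. Our question is when the solution is *strong*, that is, adapted to the completed filtration of $W$.

The gradient of the coefficient has order $1/|x|$, so it lies just outside the class $L^d$ treated by Krylov (2021). Krylov (2023, 2026) reached such singularities by assuming that a Morrey norm of the gradient is small. Boutiah and Kinzebulatov (2026) proved strong existence when the gradient has a small form-bound, and (1.1), up to a constant factor, is their leading example. These results cover $d\ge3$ and small $|c|$. In the plane the gradient is not locally square integrable, and they do not apply.

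There are homogeneous coefficients with no strong solution from the origin. See Zvonkin and Krylov (1975), Stroock and Yor (1980), Georgiou, Mijatović and Wade (2019) and, for degenerate noise, Cox and Robinson (2022). They have a symmetry $\sigma(Px)=P\sigma(x)$ with $P\ne I$ orthogonal, which turns a solution $X$ into a second solution $PX$. A positive definite symmetric $\sigma$ has no such symmetry. To our knowledge, no value of $c$ was known for which (1.1) fails to be strongly solvable. We give the complete answer.

THEOREM 1.1. *Let $d\ge2$ and fix any starting point.*

(i) *If $c\le d-2$, pathwise uniqueness holds for* (1.1) *and the solution is strong.*

(ii) *If $c>d-2$, then* (1.1) *has no strong solution and pathwise uniqueness fails.*

REMARK 1.1. The process $|X|/\lambda$ is a Bessel process of dimension $(d+c)/(1+c)$. So the solution is strong exactly when the origin is polar. In the plane, every $c>0$ destroys strong existence, however small it is.

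REMARK 1.2. Boutiah and Kinzebulatov set the coefficient equal to $0$ at the origin, which allows solutions to stop there. With that convention, Theorem 1.1 describes the solutions that spend zero time at the origin.

Hitting the origin is not by itself an obstruction. Let $B$ be a one-dimensional Brownian motion independent of $W$. The equation
$$(1.2)\qquad dX_t=\lambda\hat X_t\,dB_t+[I-\hat X_t\hat X_t^*]\,dW_t$$
has the same diffusion matrix as (1.1).

THEOREM 1.2. *For all $d\ge2$ and $c>-1$, pathwise uniqueness holds for* (1.2) *and the solution is strong.*

Here is the idea of Theorem 1.1. Let $X,Y$ solve (1.1) with the same $W$, and put $D=|X-Y|$. The second moment of $D$ does not detect the threshold. Instead we use that, in every dimension, $D$ is a time change of a *two-dimensional* Bessel process, so that $\log D$ is a local martingale. [The same cancellation occurs for scalar coefficients in the plane, a case singled out by Watanabe and Yamada (1971).] When $c<d-2$, dividing a small power of $D$ by a smaller power of $|X||Y|$ gives a supermartingale. When $c=d-2$, we do the same with logarithms. When $c>d-2$, we construct a supermartingale of the form
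$$|X|^p+O(D^p).$$
It shows that $X$ cannot leave the origin without moving away from $Y$, which is impossible for a strong solution.

In each case a power is chosen so that its singular Itô term has a good sign and absorbs the other singular terms. This device was used by DeBlassie (2004) for diffusions degenerating at a boundary. The perturbation of the noise in Section 4 is in the spirit of Tsirelson (1997).

The argument needs no rotational symmetry. Let $W$ be a Brownian motion in $\mathbb R^k$ and consider
$$(1.3)\qquad dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt,\qquad X_0=x_0\in\mathbb R^d,$$
where $d\ge2$ and $\sigma=\sigma_0+\sigma_1$. We assume
$$(1.4)\qquad\begin{aligned}&\sigma_0(x)=\sigma_0(\hat x),\text{ and }\sigma_0\text{ is Lipschitz on the unit sphere},\\&\sigma_1\text{ and }b\text{ are bounded and Lipschitz, and }\sigma_1(0)=0,\\&a_0=\sigma_0\sigma_0^*\text{ and }a=\sigma\sigma^*\text{ are uniformly positive definite.}\end{aligned}$$
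Put $\mathcal A_0=\frac12a_0:\nabla^2$, where $A:A'=\operatorname{tr}(A^*A')$. By Lemma 2.1 below, there are a unique number $\mu$ and a $C^2$ function $f$ on the sphere such that
$$(1.5)\qquad \ell(x)=\log|x|+f(\hat x)\quad\text{satisfies}\quad\mathcal A_0\ell=\mu|x|^{-2}.$$
The origin is polar exactly when $\mu\ge0$. For distinct nonzero $x,y$, set
$$e=\frac{x-y}{|x-y|},\qquad S=\sigma_0(x)-\sigma_0(y),\qquad Q(x,y)=\frac{\|S\|^2-2|S^*e|^2}{2|x-y|^2},$$
where $\|\cdot\|$ is the Hilbert–Schmidt norm.

THEOREM 1.3. *Assume* (1.4) *and fix any $x_0$.*

(a) *If $\mu>0$ and $\sup|x||y|Q(x,y)<\mu$, then pathwise uniqueness holds for* (1.3).

(b) *The same is true if $\mu=0$, $Q\le0$ and, for some $\theta<1$,*
$$|S^*e|\le\theta\,|x-y|\,|\sigma_0(x)^*\nabla\ell(x)|\qquad\text{whenever }\ell(y)\le\ell(x).$$

(c) *If $\mu<0$ and $Q\ge0$, then* (1.3) *has no strong solution.*

Bounded measurable coefficients with $a$ uniformly positive definite admit a weak solution [Krylov (1980), Theorem 2.6.1]. Weak existence and pathwise uniqueness imply that every solution is strong [Yamada and Watanabe (1971)]. Hence the solution is strong in cases (a) and (b), and pathwise uniqueness fails in case (c).

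COROLLARY 1.4. *Let $b$ be bounded and Lipschitz.*

(i) *Let $\sigma(x)=\gamma_1(|x|)\hat x\hat x^*+\gamma_2(|x|)(I-\hat x\hat x^*)$, where $\gamma_1,\gamma_2$ are bounded, Lipschitz and uniformly positive. Then* (1.3) *has a strong solution if and only if $\gamma_1(0)^2\le(d-1)\gamma_2(0)^2$.*

(ii) *Assume* (1.4) *with $d=k=2$ and $\sigma_0$ symmetric of constant trace. Then pathwise uniqueness holds if $\mu>0$, and there is no strong solution if $\mu<0$.*

(iii) *Let $d\ge3$ and let $\mathbf B$ be a $d\times d$ matrix of independent Brownian motions, independent of $W$. Pathwise uniqueness holds for*
$$dX_t=\alpha\,dW_t+\beta\,d\mathbf B_t\,\hat X_t+b(X_t)\,dt$$
*whenever $\alpha\ne0$.*

REMARK 1.3. For $d=3$, the noise in (iii) is that of the test example in Krylov (2023), where $\beta/\alpha$ has to be small. If $\alpha=0$, $\beta\neq0$, $b=0$ and $x_0=0$, then $X$ and $-X$ are both solutions. In that case $\sup|x||y|Q=\mu$, so the strict inequality in Theorem 1.3(a) cannot be relaxed.

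Section 2 contains estimates for one solution and for the distance between two. Parts (a) and (b) of Theorem 1.3 are proved in Section 3, and part (c) in Section 4. In Section 5 we deduce Theorem 1.1 and Corollary 1.4. Theorem 1.2 is proved in Section 6, and Section 7 lists open questions. The Appendix constructs the test function used in Section 4.

**2. The radial part and the distance between two solutions.** Assume (1.4), and write $\mathcal A=\frac12a:\nabla^2+b\cdot\nabla$. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

LEMMA 2.1. *There are a unique $\mu$ and a function $f\in C^2(\mathbb S^{d-1})$, unique up to an additive constant, satisfying* (1.5).

PROOF. We have $|x|^2\mathcal A_0[f(\hat x)]=(\mathcal Gf)(\hat x)$, where $\mathcal G$ is an elliptic operator on the sphere with Lipschitz coefficients and no term of order zero. By Schauder theory, $\mathcal G:C^{2,1/2}\to C^{1/2}$ is Fredholm of index zero. By the maximum principle, its kernel consists of the constants and its range contains no nonzero constant. So $C^{1/2}$ is the direct sum of the range and the constants. Apply this decomposition to
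$$(2.1)\qquad |x|^2\mathcal A_0\log|x|=\tfrac12\operatorname{tr}a_0-\hat x\cdot a_0\hat x.\qquad\square$$

Since $x\cdot\nabla\ell=1$, we have $|\nabla\ell|\asymp|x|^{-1}$. Also $\|\nabla^2\ell\|\le C|x|^{-2}$ and $\|a-a_0\|\le C|x|$, so
$$(2.2)\qquad\mathcal A\ell=\mu|x|^{-2}+O(|x|^{-1}).$$
Put $h=\exp\ell$ and $h(0)=0$. Then $h$ is homogeneous of degree one and $h\asymp|x|$. If $\mu<0$, we can fix $p\in(0,1)$ so small that
$$(2.3)\qquad\mathcal A_0h^p=h^p\big[p\mu|x|^{-2}+\tfrac12p^2|\sigma_0^*\nabla\ell|^2\big]\le-\delta|x|^{p-2}.$$

LEMMA 2.2. *Let $X$ be a solution of* (1.3).

(i) $E\int_0^t|X_s|^{-1}ds\le C(\sqrt t+t)$. *In particular, $X$ spends zero time at the origin.*

(ii) *If $X'$ is an independent copy of $X$, then $P(X_t=X'_t)=0$ for almost every $t$.*

(iii) *If $\mu\ge0$, then almost surely $X_t\ne0$ for all $t>0$. If $\mu<0$, then $X$ hits $0$ with positive probability.*

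PROOF. The function $g(x)=(|x|^2+\eta^2)^{1/2}$ is $1$-Lipschitz, and $\nabla^2g\ge(I-\hat x\hat x^*)/g$. Since $d\ge2$, we get $\mathcal Ag\ge\delta/g-C$. Thus
$$\delta\,E\int_0^t\frac{ds}{g(X_s)}\le E|X_t-x_0|+Ct,$$
and (i) follows as $\eta\to0$. This used only that the drift is bounded and the covariance is bounded and uniformly positive definite. So it applies to $X-X'$, which gives (ii).

Let $\mu\ge0$. Suppose $X_s\ne0$, and let $\zeta$ be the next zero of $X$. By (2.2), on $[s,\zeta)$,
$$\ell(X_t)\ge\ell(X_s)+M_t-C\int_s^t|X_r|^{-1}dr,$$
where $M$ is a continuous local martingale. If $\zeta<\infty$, then (i) forces $M_t\to-\infty$ as $t\uparrow\zeta$. This is impossible for a time-changed Brownian motion. By (i), we may let $s\to0$ along times at which $X_s\ne0$ almost surely.

Let $\mu<0$. By (2.3), $\mathcal Ah^p\le0$ on some punctured ball $0<|x|\le r$. By ellipticity, $X$ leaves bounded sets in finite time. Optional stopping now gives $r'\in(0,r)$ such that, once $|X|\le r'$, the process hits $0$ with conditional probability at least $\frac12$. If $|x_0|>r'$, then $\mathcal A|x|^{-m}\ge0$ on the annulus $r'\le|x|\le2|x_0|$ for large $m$. So the inner sphere is reached with positive probability. $\square$

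Now let $X,Y$ be solutions whose driving Brownian motions, relative to one filtration, have the same increments after time $s$. Write
$$Z=X-Y,\qquad D=|Z|,\qquad\rho=\max(|X|,|Y|),\qquad\Sigma=\sigma(X)-\sigma(Y),$$
and evaluate $S$, $e$ and $Q$ at $(X,Y)$. Since $|\hat x-\hat y|\le2|x-y|/\max(|x|,|y|)$,
$$(2.4)\qquad\|S\|\le CD/\rho,\qquad\|\Sigma-S\|\le CD.$$

LEMMA 2.3. *After time $s$, and as long as $D>0$,*
$$(2.5)\qquad d\log D=dN+\big[Q+O(1+\rho^{-1})\big]dt,$$
*where $N$ is a local martingale with $d\langle N\rangle=D^{-2}|\Sigma^*e|^2dt$. If $Q\ge0$ and $D_s>0$, then $D_t>0$ for all $t\ge s$.*

PROOF. By Itô's formula, the drift of $\log D$ is
$$\frac{\|\Sigma\|^2-2|\Sigma^*e|^2}{2D^2}+\frac{e\cdot(b(X)-b(Y))}{D}.$$
Together with (2.4), this gives (2.5). The function $\rho^{-1}$ is locally integrable in time, by Lemma 2.2(i). So if $Q\ge0$ and $D$ reached zero in finite time, $N$ would tend to $-\infty$. This is impossible. $\square$

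**3. Proof of pathwise uniqueness.** In parts (a) and (b) of Theorem 1.3, solutions avoid the origin at positive times, and the coefficients are locally Lipschitz away from it. Hence pathwise uniqueness holds if $x_0\ne0$, and two solutions that meet at a positive time agree afterward. So let $X,Y$ start at $0$ and have the same Brownian motion.

PROOF OF THEOREM 1.3(a). Let $q=\max(0,\sup|x||y|Q)$ and choose $\vartheta\in(q/\mu,1)$. Put
$$\Gamma_t=\int_0^t(1+|X_r|^{-1}+|Y_r|^{-1})\,dr,\qquad J=|X|^{-2}+|Y|^{-2}.$$
By Lemma 2.2(i), $\Gamma$ is finite. For $t>0$ with $D_t>0$, let
$$U=\log D-\tfrac\vartheta2[\ell(X)+\ell(Y)]-K\Gamma.$$
We have $Q\le q/(|X||Y|)\le qJ/2$. By (2.2) and (2.5), if $K$ is large the drift of $U$ is at most
$$-\tfrac12(\vartheta\mu-q)J-1.$$
By (2.4), $d\langle U\rangle\le C(J+1)\,dt$. Hence, for small $\nu>0$, the process $V=\exp(\nu U)$ has nonpositive drift. Set $V=0$ when $D=0$. Then $V$ is a nonnegative continuous local supermartingale on each interval $[s,\infty)$ with $s>0$. Therefore
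$$(3.1)\qquad P\Big(\sup_{t\ge s}V_t>\eta\Big)\le E\min(1,V_s/\eta),\qquad\eta>0.$$

By Lemma 2.2(i), there are times $s_n\to0$ with
$$E(|X_{s_n}|^{-1}+|Y_{s_n}|^{-1})\le Cs_n^{-1/2}.$$
Also $ED_{s_n}\le Cs_n^{1/2}$. Since $V\le CD^\nu(|X||Y|)^{-\vartheta\nu/2}$ and $\vartheta<1$, we get $V_{s_n}\to0$ in probability. Now (3.1) gives $V\equiv0$, that is, $X=Y$. $\square$

In the critical case $\ell(X)$ has no singular drift to exploit. Concavity of a power of $-\ell$ takes its place.

PROOF OF THEOREM 1.3(b). Define
$$u=-\max(\ell(X),\ell(Y)),\qquad v=\log(C_0/D),$$
where $C_0$ is so large that $v\ge u$ always. Let $T$ be the first time $\rho=\varepsilon$. We work on $(0,T]$, with $\varepsilon$ so small that $u\ge1$ there.

Let $\xi$ be whichever of $X,Y$ has the larger value of $\ell$, so that $|\xi|\asymp\rho$. By Tanaka's formula and (2.2),
$$du=-dM-dL+O(\rho^{-1})\,dt.$$
Here $L$ is nondecreasing, and $M$ is a local martingale with $d\langle M\rangle=\kappa^2dt$, where
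$$\kappa=|\sigma(\xi)^*\nabla\ell(\xi)|=|\sigma_0(\xi)^*\nabla\ell(\xi)|+O(1)\asymp\rho^{-1}.$$
By (2.5) and $Q\le0$, the process $v$ has martingale part $-N$ and drift at least $-C/\rho$. The hypothesis and (2.4) give $D^{-1}|\Sigma^*e|\le\theta\kappa+C$. After increasing $\theta$ slightly within $(0,1)$ and decreasing $\varepsilon$, we therefore have
$$d\langle N\rangle\le\theta^2\kappa^2dt.$$

Put $\nu=(1-\theta)/8$ and
$$H=u^{\theta\nu}v^{-\nu},$$
with $H=0$ when $D=0$. Since $H$ increases with $u$, the $dL$ term in $dH$ is nonpositive. The coefficient of $dt$ in $dH/H$ is at most
$$\frac{\theta\nu(\theta\nu-1)\kappa^2}{2u^2}+\frac{\nu(\nu+1)\theta^2\kappa^2}{2v^2}+\frac{\theta^2\nu^2\kappa^2}{uv}+\frac C{\rho u}.$$
Using $v\ge u$, we bound this by
$$\frac{\kappa^2}{2u^2}\big[-\theta\nu(1-\theta-4\theta\nu)+C\rho u\big].$$
Now $4\theta\nu\le(1-\theta)/2$, and $\rho u\to0$ as $\rho\to0$. So the bracket is negative if $\varepsilon$ is small.

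We also have $0\le H\le v^{-(1-\theta)\nu}\le1$. Thus $H_{t\wedge T}$, $t>0$, is a bounded supermartingale that tends to $0$ as $t\downarrow0$. It must vanish identically. Hence $X=Y$ up to time $T>0$, and so for all time. $\square$

**4. Nonexistence of strong solutions.** Assume $\mu<0$ and $Q\ge0$, and take $p$ from (2.3). The function $\sigma_0$ is not constant. Otherwise Lemma 2.2(iii), applied with $\sigma_1=0$ and $b=0$, would say that a nondegenerate Brownian motion in dimension $d\ge2$ hits a point.

The next lemma is the main estimate.

LEMMA 4.1. *There are $\varepsilon_0>0$ and $C$ with the following property. Let $0<s<1$, and let $X,Y$ be as in Lemma* 2.3, *with $D_s>0$ almost surely. For $0<\varepsilon\le\varepsilon_0$, let*
$$T=1\wedge\inf\{t\ge s:|X_t|+D_t\ge\varepsilon\}.$$
*Then*
$$(4.1)\qquad E|X_T|^p\le C\,E\big[|X_s|^p+D_s^p+D_T^p\big].$$

PROOF. By Lemma 2.3, $Z$ never vanishes after time $s$. So Itô's formula applies to $F(X,Z)$, where $F$ is the function in Lemma A.1. Write $\mathcal L$ for the generator of $(X,Z)$ and $n=|x|+|z|$. We may ignore the times at which $X$ or $Y$ is $0$.

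Consider the terms of $\mathcal LF$ other than $\frac12a_0:\nabla_x^2F$. Those of second order contain a factor $a-a_0$ or $\Sigma$, and those of first order have bounded coefficients. By (A.1) and (2.4), for $n\le1$ their sum is at most $Cn^{p-2}(\|S\|+n)$. Use (A.2), the inequality $C\|S\|\le\delta/2+C'\|S\|^2$, and $n^{p-2}\le|z|^{p-2}$. After renaming constants, we obtain
$$(4.2)\qquad\mathcal LF\le(-\delta+Cn)\,n^{p-2}+C_1|z|^{p-2}\|S\|^2.$$

The last term is positive and singular. We absorb it with a power of the distance. We have
$$\mathcal L|z|^p=\tfrac p2|z|^{p-2}\big[\|\Sigma\|^2-(2-p)|\Sigma^*e|^2\big]+O(|z|^p).$$
Since $Q\ge0$,
$$\|S\|^2-(2-p)|S^*e|^2\ge\tfrac p2\|S\|^2.$$
By (2.4), replacing $S$ by $\Sigma$ changes the left side by at most $C|z|\,\|S\|+C|z|^2$. Young's inequality then gives
$$(4.3)\qquad\mathcal L|z|^p\ge\tfrac{p^2}8|z|^{p-2}\|S\|^2-C|z|^p.$$

Set $\Phi=F-8C_1p^{-2}|z|^p$. By (4.2) and (4.3), $\mathcal L\Phi\le(-\delta+Cn)n^{p-2}$ for $n\le1$. This is negative for $n\le\varepsilon_0$ if $\varepsilon_0$ is small. On the event $\{T>s\}$, the process $\Phi(X,Z)$ is bounded on $[s,T]$. Hence
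$$E\Phi(X_T,Z_T)\le E\Phi(X_s,Z_s).$$
Finally, $|\Phi-h(x)^p|\le C|z|^p$ and $h\asymp|x|$, which gives (4.1). $\square$

PROOF OF THEOREM 1.3(c). First let $x_0=0$, and suppose there is a strong solution. Then $X=\Psi(W)$ for a nonanticipating Borel map $\Psi$ on path space. The same map gives a solution when it is applied to any other Brownian motion.

Let $W'$ be a Brownian motion independent of $W$. For $0<s<1$, put
$$W^s_t=W'_{t\wedge s}+W_t-W_{t\wedge s},\qquad Y^s=\Psi(W^s).$$
Both $W$ and $W^s$ are Brownian motions in the filtration of $(W,W')$, and they have the same increments after time $s$. The variable $Y^s_s$ is an independent copy of $X_s$. By Lemma 2.2(ii), we can let $s\to0$ along a sequence for which $Y^s_s\ne X_s$ almost surely.

As $s\to0$, $W^s\to W$ uniformly, and every $W^s$ has Wiener law. By Lusin's theorem, $\Psi$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to one. Hence $\sup_{t\le1}|X_t-Y^s_t|\to0$ in probability. These suprema are bounded in $L^2$, so their $p$th moments tend to zero. Also $E|X_s|^p\to0$. Thus the right side of (4.1), with $Y=Y^s$, tends to zero.

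The left side does not. Choose $\varepsilon\le\varepsilon_0$ such that $P(\sup_{t\le1}|X_t|>\varepsilon)>0$. On the event
$$\Big\{\sup_{s\le t\le1}|X_t|>\varepsilon,\quad\sup_{t\le1}D_t\le\varepsilon/2\Big\}$$
we have $|X_T|\ge\varepsilon/2$. Therefore
$$\liminf_{s\to0}E|X_T|^p\ge(\varepsilon/2)^p\,P\Big(\sup_{t\le1}|X_t|>\varepsilon\Big)>0.$$
This is a contradiction.

Now suppose $X$ is a strong solution from some $x_0\ne0$. Its hitting time $\zeta$ of the origin is a stopping time for $W$, and $P(\zeta<\infty)>0$ by Lemma 2.2(iii). Condition on the path of $W$ up to $\zeta$. By the strong Markov property of $W$, for almost every such path with $\zeta<\infty$, the process $X_{\zeta+\cdot}$ is a solution from $0$ adapted to the Brownian motion $W_{\zeta+\cdot}-W_\zeta$. We have just shown that no such solution exists. $\square$

**5. Proofs of Theorem 1.1 and Corollary 1.4.** The following identity is the reason the threshold can be found exactly.

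LEMMA 5.1. *Let $\sigma_0(x)=I+(\lambda-1)\hat x\hat x^*$. Then $Q\equiv0$ and*
$$|S^*e|\le|\lambda-1|\,\frac{|x-y|}{\max(|x|,|y|)}.$$

PROOF. Let $\phi$ be the angle between $x$ and $y$, and let $\Pi$ be the orthogonal projection onto a plane containing them. The matrix $S=(\lambda-1)(\hat x\hat x^*-\hat y\hat y^*)$ is symmetric, has trace zero and vanishes on the orthogonal complement of that plane. Hence $S^2$ is a multiple of $\Pi$. Since $\|S\|^2=2(\lambda-1)^2\sin^2\phi$, we get
$$S^2=(\lambda-1)^2\sin^2\phi\;\Pi.$$
The vector $e$ lies in the plane, so $|S^*e|^2=\frac12\|S\|^2$ and $Q=0$. Finally, $\max(|x|,|y|)\sin\phi$ is the distance from the longer vector to the line through the shorter one. It is therefore at most $|x-y|$. $\square$

PROOF OF THEOREM 1.1. By (2.1), we may take $\ell=\log|x|$, and $\mu=(d-2-c)/2$. By Lemma 5.1, Theorem 1.3(a) applies if $c<d-2$, and Theorem 1.3(c) applies if $c>d-2$. If $c=d-2$, then $\lambda\ge1$ and $|\sigma_0^*\nabla\ell|=\lambda/|x|$. So Theorem 1.3(b) applies with $\theta=(\lambda-1)/\lambda$. $\square$

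PROOF OF COROLLARY 1.4. In (i), take for $\sigma_0$ the coefficient of (1.1) with $\lambda=\gamma_1(0)/\gamma_2(0)$, multiplied by $\gamma_2(0)$. The remainder $\sigma_1$ is bounded, Lipschitz and zero at the origin, so the preceding proof applies.

In (ii), $S$ is a symmetric $2\times2$ matrix of trace zero. So $S^2$ is a multiple of $I$, and $Q\equiv0$.

In (iii), $a_0=(\alpha^2+\beta^2)I$ and $SS^*=\beta^2|\hat x-\hat y|^2I$. Thus
$$\mu=\tfrac12(d-2)(\alpha^2+\beta^2),\qquad Q=\tfrac12(d-2)\beta^2\,\frac{|\hat x-\hat y|^2}{|x-y|^2}.$$
From $|x-y|^2=(|x|-|y|)^2+|x||y|\,|\hat x-\hat y|^2$ we get $\sup|x||y|Q=\frac12(d-2)\beta^2$. This is less than $\mu$ when $\alpha\ne0$. $\square$

**6. Proof of Theorem 1.2.** Let $X,Y$ solve (1.2) with the same noise and starting point. Both $|X|^2$ and $|Y|^2$ solve
$$dy=2\lambda\sqrt y\,dB+(\lambda^2+d-1)\,dt,$$
for which pathwise uniqueness holds [Yamada and Watanabe (1971)]. So $|X|=|Y|=R$, say. While $R>0$,
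$$dR=\lambda\,dB+\frac{d-1}{2R}\,dt,\qquad d\hat X=\frac{I-\hat X\hat X^*}{R}\,dW-\frac{d-1}{2R^2}\hat X\,dt,$$
and likewise for $\hat Y$. Put $u=\hat X\cdot\hat Y$ and $w=1-u$. Itô's formula gives
$$dw=-w\big[R^{-1}(\hat X+\hat Y)\cdot dW+R^{-2}(d-2-u)\,dt\big].$$
This equation is linear in $w$, and $|\hat X+\hat Y|^2=2(1+u)$. Hence $w^{1/4}$ has drift
$$w^{1/4}R^{-2}\Big[-\frac{d-1}4+\frac{1+u}{16}\Big]\le-\frac18w^{1/4}R^{-2}.$$

Let $\gamma_0=1-(d-1)/\lambda^2$. The drift of $R^\gamma$ is $\frac12\lambda^2\gamma(\gamma-\gamma_0)R^{\gamma-2}$. Choose
$$\max(\gamma_0,0)<\gamma'<\gamma\qquad\text{with}\qquad\tfrac12\lambda^2\gamma(\gamma-\gamma_0)\le\tfrac18.$$
Since $B$ and $W$ are independent, $V=R^\gamma w^{1/4}$ has nonpositive drift while $R>0$. Also $R^{\gamma'}$ is a submartingale. Indeed, because $\gamma'>\gamma_0$, the process $(R^2+\eta)^{\gamma'/2}$ has nonnegative drift for every $\eta>0$.

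Fix $\eta>0$. Let $\tau_1$ be the first time $R\ge2\eta$. Inductively, let $\tau_j'$ be the first time after $\tau_j$ that $R=\eta$, and $\tau_{j+1}$ the first time after $\tau_j'$ that $R=2\eta$. On each $[\tau_j,\tau_j']$, the process $V$ is a nonnegative local supermartingale starting from at most $2(2\eta)^\gamma$. (If $\tau_1=0$, then $V_0=0$.) Outside these intervals, $V\le2(2\eta)^\gamma$. By Doob's upcrossing inequality for $R^{\gamma'}$,
$$EV_t\le2(2\eta)^\gamma\Big[1+\sum_jP(\tau_j\le t)\Big]\le C\eta^\gamma\big[1+\eta^{-\gamma'}ER_t^{\gamma'}\big].$$
Letting $\eta\to0$ gives $V_t=0$, and so $X_t=Y_t$, almost surely. This proves pathwise uniqueness. Strong existence follows as in the Introduction. $\square$

**7. Open questions.**

1. In Corollary 1.4(ii), does pathwise uniqueness always hold when $\mu=0$? Theorem 1.3(b) gives it only under an extra inequality.
2. Is there a usable necessary and sufficient condition for general homogeneous $\sigma_0$? Theorems 1.1 and 1.2 show that it cannot depend on $a_0$ alone.
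3. What is the analogue of Theorem 1.1 when the origin is replaced by a curved submanifold of codimension at least two?

## APPENDIX: THE TEST FUNCTION

LEMMA A.1. *Suppose $\sigma_0$ is not constant and* (2.3) *holds. There is a $C^2$ function $F(x,z)$ on $\mathbb R^d\times(\mathbb R^d\setminus\{0\})$ such that, with $n=|x|+|z|$,*
$$(\mathrm A.1)\qquad|F-h(x)^p|\le C|z|^p,\qquad|\nabla F|\le Cn^{p-1},\qquad\|\nabla^2F\|\le Cn^{p-2},$$
*and, for $x\notin\{0,z\}$,*
$$(\mathrm A.2)\qquad\tfrac12a_0(x):\nabla_x^2F\le-\delta n^{p-2}+C|z|^{p-2}\|\sigma_0(x)-\sigma_0(x-z)\|^2.$$

PROOF. Let $g=\chi h^p$, where $\chi$ is smooth, vanishes for $|x|\le1$ and equals $1$ for $|x|\ge2$. By (2.3), for some constant $K>0$,
$$(\mathrm A.3)\qquad\mathcal A_0g\le-\delta(1+|x|)^{p-2}+K\,1_{\{|x|\le2\}}.$$
We remove the last term at the cost of an error supported where $\sigma_0(x)\ne\sigma_0(x-e)$.

Fix a unit vector $e$. There is a point $x_e\notin\mathbb Re$ with $\sigma_0(x_e)\ne\sigma_0(x_e-e)$. Otherwise, for every $x\notin\mathbb Re$ we would have $\sigma_0(x)=\sigma_0(x+je)\to\sigma_0(e)$ as $j\to\infty$, and $\sigma_0$ would be constant. By continuity, there are a ball $B_e$ centered at $x_e$ and a neighborhood $U_e$ of $e$ in the sphere such that
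$$(\mathrm A.4)\qquad\inf\{\|\sigma_0(x)-\sigma_0(x-e')\|:x\in B_e,\ e'\in U_e\}>0.$$

Let $r=|x_e|+3$ and $y=x-x_e$, and consider the Hopf barrier $\psi_e(x)=(r^2-|y|^2)_+^m$ with $m\ge3$. For $|y|<r$,
$$\mathcal A_0\psi_e=m(r^2-|y|^2)^{m-2}\big[2(m-1)\,y\cdot a_0y-(r^2-|y|^2)\operatorname{tr}a_0\big].$$
For large $m$, the bracket is bounded below by a positive constant outside $B_e$. After multiplying $\psi_e$ by a constant, we have $\mathcal A_0\psi_e\ge1_{\{|x|\le2\}}$ outside $B_e$. On $B_e$ the function $\mathcal A_0\psi_e$ is bounded. So by (A.4), for all $x$ and all $e'\in U_e$,
$$(\mathrm A.5)\qquad\mathcal A_0\psi_e(x)\ge1_{\{|x|\le2\}}-C\|\sigma_0(x)-\sigma_0(x-e')\|^2.$$

Cover the sphere by finitely many sets $U_{e_j}$, and take a smooth partition of unity $(\zeta_j)$ subordinate to them. Define
$$F(x,z)=|z|^p\Big[g\Big(\frac x{|z|}\Big)-K\sum_j\zeta_j(\hat z)\,\psi_{e_j}\Big(\frac x{|z|}\Big)\Big].$$
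Only derivatives in $x$ occur in (A.2). So (A.2) follows from (A.3), (A.5) and the homogeneity of $\sigma_0$.

The function $F$ is homogeneous of degree $p$ in $(x,z)$. Since the $\psi_{e_j}$ have compact support, $F=h(x)^p$ when $|x|\ge R_0|z|$, for some $R_0$. This gives (A.1) in that region. In the remaining region, (A.1) follows by homogeneity from the compactness of $\{|z|=1,\ |x|\le R_0\}$. $\square$
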